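# A short local proof of the correspondence between evolution families and Loewner chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio, Bracci, Hamada and Kohr proved that $L^d$-evolution families on a complete hyperbolic manifold correspond to $L^d$-Loewner chains, uniquely up to biholomorphism. We give a short proof whose analytic content is one Cauchy estimate and one use of the contraction principle. It needs no kernel convergence theorem, Rouché theorem, normal families, or preliminary joint continuity of the evolution family. It applies to every complex manifold, so the hyperbolicity hypothesis is unnecessary.

## 1. Introduction

### The theorem

All manifolds are connected complex manifolds of the same dimension $n$. Each manifold $M$ carries the distance $d_M$ of an arbitrary Hermitian metric, not necessarily complete. *Univalent* means holomorphic and injective. Fix $d\in[1,\infty]$.

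An **$L^d$-evolution family** on $M$ is a family $(\varphi_{s,t})_{0\le s\le t}$ of holomorphic self-maps of $M$ with two properties. First,
$$\varphi_{s,s}=\mathrm{id},\qquad \varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}\qquad(0\le s\le u\le t).$$
Second, for each compact $K\subset M$ and each $T>0$ there is a nonnegative $c_{K,T}\in L^d[0,T]$ such that
$$d_M(\varphi_{s,u}(z),\varphi_{s,t}(z))\le\int_u^t c_{K,T}\qquad(z\in K,\ 0\le s\le u\le t\le T).\tag{EF}$$
The maps $\varphi_{s,t}$ are not assumed injective.

An **$L^d$-Loewner chain** is a family $(f_t\colon M\to N)_{t\ge0}$ of univalent maps with two properties. First, $f_s(M)\subset f_t(M)$ for $s\le t$. Second, for each compact $K\subset M$ and each $T>0$ there is a nonnegative $k_{K,T}\in L^d[0,T]$ such that
$$d_N(f_s(z),f_t(z))\le\int_s^t k_{K,T}\qquad(z\in K,\ 0\le s\le t\le T).\tag{LC}$$

The two families are **associated** if $f_s=f_t\circ\varphi_{s,t}$ for all $s\le t$.

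**Theorem.** *Let $M$ be any complex manifold and let $d\in[1,\infty]$.*

1. *Every $L^d$-evolution family on $M$ has an associated $L^d$-Loewner chain $(f_t\colon M\to N)$, for some manifold $N$.*
2. *If $(f_t\colon M\to N)$ and $(g_t\colon M\to Q)$ are $L^d$-Loewner chains associated with the same evolution family, there is a biholomorphism $\Lambda\colon\bigcup_t f_t(M)\to\bigcup_t g_t(M)$ with $g_t=\Lambda\circ f_t$ for all $t\ge0$.*
3. *If $(f_t\colon M\to N)$ is an $L^d$-Loewner chain, then $\varphi_{s,t}=f_t^{-1}\circ f_s$ is an associated $L^d$-evolution family.*

### Previous results

Contreras, Díaz-Madrigal and Gumenyuk [CDG] proved the theorem for the unit disc, with $N=\mathbb C$. Their result extends the classical theory of Loewner, Kufarev and Pommerenke.

For complete hyperbolic $M$, the theorem is the main result of Arosio, Bracci, Hamada and Kohr [ABHK, Theorem 1.1]. They obtain part 1 also for taut manifolds. The algebraic part of their argument, including part 2, holds on all manifolds. Their approach is presented in the surveys [B, BCDV], and their results are used in the complete hyperbolic setting in [ABW] and recently in [GP]. I know of no other proof on general complete hyperbolic manifolds.

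Besides a univalence argument and a direct limit construction, the proof in [ABHK] uses the following ingredients (numbered as in the arXiv version):

- joint continuity of $(s,t)\mapsto\varphi_{s,t}$, imported from [BCD, Lemma 2] (Lemma 2.2);
- a covering statement deduced from Rouché's theorem in several variables (Proposition 3.1 and Corollary 3.2);
- a kernel convergence theorem, proved with normal families and complete hyperbolicity (Theorem 3.5);
- a second joint continuity argument, for $f_t^{-1}\circ f_s$ (in Theorem 4.6);
- two global equi-Lipschitz estimates, for $f_t^{-1}$ and for $\varphi_{t,T}$, each proved by contradiction and extraction of subsequences (in Theorems 4.6 and 4.10).

### What is new

We replace all five ingredients by one perturbation lemma on a coordinate ball and a finite covering argument. As a result, parts 1 and 3 hold without hyperbolicity or tautness. Two observations make this possible.

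First, inequalities such as (EF) and (LC) are local in space and time. It therefore suffices to consider small perturbations of a single univalent map on a single ball.

Second, we never need to prove that the trajectories $\varphi_{s,t}(z)$, for $z\in K$ and $s\le t\le T$, stay in a common compact subset of $M$. In part 1 we cover $K\times[0,T]$. In part 3 we work in $N\times[0,T]$. There the trajectories become the segments $\{f_s(z)\}\times[s,T]$, and compactness of their union follows at once from (LC).

Several ideas are retained from earlier work. The first-collision argument in Step 1, the direct limit in Step 2, and the use of Cauchy estimates and Lipschitz bounds to transfer time regularity come from [ABHK]. We take the direct limit at integer times, as for the abstract basins of Fornæss and Stensønes [FS]. In the disc, [CDG] also studies the inverse maps locally in time, by a contour integral. Lemma 1 is a form of the standard inverse function theorem, and we prove it in full.

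## 2. Two lemmas

We use two textbook facts, both of which are also used in [ABHK].

**(A)** A univalent map between manifolds of the same dimension is a biholomorphism onto an open set [R, Theorem 15.1.8].

**(B)** A holomorphic map is locally Lipschitz for Hermitian distances, and hence Lipschitz on each compact subset of its domain.

Given $p\in M$, choose a chart centred at $p$ whose image contains the closed Euclidean ball of radius $4$. For $0<r\le4$, let $B_r\subset M$ be the **closed** coordinate ball of radius $r$. We identify its points with their coordinates.

**Lemma 1 (perturbation).** *Let $g\colon M\to N$ be univalent and let $p\in M$. There are $\varepsilon,C>0$ such that every holomorphic $f\colon M\to N$ with $d_N(f,g)\le\varepsilon$ on $B_3$ satisfies*
$$C^{-1}d_M(z,w)\le d_N(f(z),f(w))\le C\,d_M(z,w)\qquad(z,w\in B_2),\tag{1}$$
$$f(B_1)\subset g(B_2),\qquad g(B_1)\subset f(B_2).\tag{2}$$

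*Proof.* By (A), $g(B_4)$ is a neighbourhood of the compact set $g(B_3)$. By (A) and (B), the three distances
$$|z-w|,\qquad d_M(z,w),\qquad d_N(g(z),g(w))$$
are comparable on $B_4$, up to constant factors. So if $\varepsilon$ is small enough, then $f(B_3)\subset g(B_4)$, and on $B_3$ we can write
$$g^{-1}\circ f=\mathrm{id}+h,\qquad |h|\le\tfrac12.$$

Cauchy's estimate, on discs of radius $1$ centred at points of $B_2$, gives $\|Dh\|\le\frac12$ on $B_2$. Thus $h$ is $\frac12$-Lipschitz on the convex set $B_2$. Hence $\mathrm{id}+h$ changes Euclidean distances between points of $B_2$ by a factor between $\frac12$ and $\frac32$. By comparability of the three distances, this proves (1).

The first inclusion in (2) follows from $|h|\le\frac12$. For the second, let $y\in B_1$. The map $z\mapsto y-h(z)$ is a contraction of $B_2$ into itself. Its fixed point satisfies $z+h(z)=y$, that is, $f(z)=g(y)$. ∎

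Now let $X,Y$ be manifolds, let $E\subset X\times[0,T]$, and let $F\colon E\to Y$ be a map. We say that $F$ is **controlled** on $S\subset E$ if there is a nonnegative $k\in L^d[0,T]$ such that
$$d_Y(F(x,u),F(x,t))\le\int_u^t k\qquad\text{whenever }u\le t\text{ and }\{x\}\times[u,t]\subset S.$$

**Lemma 2 (patching).** *If $E$ is compact and each point of $E$ has a neighbourhood in $E$ on which $F$ is controlled, then $F$ is controlled on $E$.*

*Proof.* Cover $E$ by finitely many relatively open sets $S_1,\dots,S_m$ on which $F$ is controlled by $k_1,\dots,k_m$. By the Lebesgue number lemma, any segment $\{x\}\times[u,t]\subset E$ splits into finitely many consecutive segments, each contained in some $S_j$. By the triangle inequality, $k_1+\dots+k_m$ controls $F$ on $E$. ∎

## 3. Proof of the theorem

An *interval about* $\tau\in[0,T]$ means a closed subinterval of $[0,T]$ that is a neighbourhood of $\tau$ relative to $[0,T]$.

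In Steps 1–3, $(\varphi_{s,t})$ is an $L^d$-evolution family. Taking $u=s$ in (EF) gives
$$d_M(z,\varphi_{s,t}(z))\le\int_s^t c_{K,T}\qquad(z\in K,\ 0\le s\le t\le T).\tag{3}$$

### Step 1. Each $\varphi_{s,t}$ is univalent

Fix $s\ge 0$ and $z\ne w$. The curves $z_t=\varphi_{s,t}(z)$ and $w_t=\varphi_{s,t}(w)$ are continuous by (EF). Suppose that $z_t=w_t$ for some $t$. Then there is a first such time $\tau>s$.

Apply Lemma 1 with $g=\mathrm{id}$ at $p=z_\tau=w_\tau$. For $u<\tau$ close to $\tau$, the distinct points $z_u,w_u$ lie in $B_2$, and (3) shows that $\varphi_{u,\tau}$ is within $\varepsilon$ of the identity on $B_3$. By (1), $\varphi_{u,\tau}$ is injective on $B_2$. But it sends both $z_u$ and $w_u$ to $p$, a contradiction.

### Step 2. Construction and uniqueness of the chain

Take copies $M_0,M_1,\dots$ of $M$. By Step 1 and (A), the map $\varphi_{j,j+1}$ identifies $M_j$ with an open submanifold of $M_{j+1}$. Let $N$ be the resulting increasing union, with the topology and charts given by the open pieces $M_j$. It is connected and second countable. It is Hausdorff because any two points lie in one $M_j$. So $N$ is a complex manifold.

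The identifications $\iota_j\colon M\to M_j\subset N$ satisfy $\iota_j=\iota_{j+1}\circ\varphi_{j,j+1}$. Hence
$$f_t:=\iota_j\circ\varphi_{t,j}\qquad(j\ge t\text{ an integer})$$
does not depend on $j$. These maps are univalent and satisfy $f_s=f_t\circ\varphi_{s,t}$. In particular, their images increase.

For part 2, let $(f_t)$ and $(g_t)$ be any two associated chains. For $s\le t$,
$$g_t\circ f_t^{-1}\circ f_s=g_t\circ\varphi_{s,t}=g_s.$$
So the biholomorphism $g_t\circ f_t^{-1}\colon f_t(M)\to g_t(M)$ extends $g_s\circ f_s^{-1}$. The union of these maps is the required $\Lambda$.

### Step 3. The chain satisfies (LC)

Give $N$ any Hermitian metric, and fix $T>0$ and $(p,\tau)\in M\times[0,T]$. Apply Lemma 1 with $g=\mathrm{id}$ at $p$. Put $c=c_{B_3,T}$, and choose an interval $I=[a,b]$ about $\tau$ with $\int_I c\le\varepsilon$. By (3), the lemma applies to every $\varphi_{s,t}$ with $s\le t$ in $I$.

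Take such $s,t$, let $z\in B_1$, and put $w=\varphi_{s,t}(z)$. By the first inclusion in (2), the points
$$w,\qquad \varphi_{t,b}(z),\qquad \varphi_{t,b}(w)=\varphi_{s,b}(z)$$
lie in $B_2$. Let $L$ be a Lipschitz constant for the single map $f_b$ on $B_2$. By (1) and (3),
$$d_N(f_s(z),f_t(z))=d_N\bigl(f_b(\varphi_{t,b}(w)),f_b(\varphi_{t,b}(z))\bigr)\le LC\,d_M(w,z)\le LC\int_s^t c.$$

Thus $F(z,t)=f_t(z)$ is controlled on the neighbourhood $B_1\times I$ of $(p,\tau)$. For any compact $K\subset M$, Lemma 2 with $E=K\times[0,T]$ gives (LC). This proves part 1.

### Step 4. The converse

Let $(f_t\colon M\to N)$ be an $L^d$-Loewner chain. By (A), the maps $\varphi_{s,t}=f_t^{-1}\circ f_s$ are holomorphic. The evolution identities and $f_s=f_t\circ\varphi_{s,t}$ are immediate, so only (EF) needs proof.

Fix a compact $K\subset M$ and $T>0$. Each $f_s$ is continuous, and by (LC) it depends continuously on $s$, uniformly on $K$. So $(z,s)\mapsto f_s(z)$ is continuous on $K\times[0,T]$, and
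$$E=\{(f_s(z),t): z\in K,\ 0\le s\le t\le T\}\subset N\times[0,T]$$
is compact. Since the images $f_t(M)$ increase, $F(y,t)=f_t^{-1}(y)$ is defined on $E$.

Let $(q,\tau)\in E$. Apply Lemma 1 with $g=f_\tau$ at $p=f_\tau^{-1}(q)$. Put $k=k_{B_3,T}$, and choose an interval $I$ about $\tau$ with $\int_I k\le\varepsilon$. By (LC), the lemma applies to every $f_t$ with $t\in I$.

The set $V=f_\tau(B_1)$ is a neighbourhood of $q$. Let $y\in V$. By the second inclusion in (2) and the injectivity of $f_t$, the point $x_t=f_t^{-1}(y)$ exists and lies in $B_2$ for every $t\in I$. For $u\le t$ in $I$ we have $f_t(x_t)=y=f_u(x_u)$, so (1) and (LC) give
$$d_M(x_u,x_t)\le C\,d_N(f_t(x_u),f_t(x_t))=C\,d_N(f_t(x_u),f_u(x_u))\le C\int_u^t k.\tag{4}$$

Thus $F$ is controlled on $E\cap(V\times I)$. By Lemma 2, it is controlled on $E$ by some $c\in L^d[0,T]$. If $z\in K$ and $0\le s\le u\le t\le T$, the segment $\{f_s(z)\}\times[u,t]$ lies in $E$. Therefore
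$$d_M(\varphi_{s,u}(z),\varphi_{s,t}(z))=d_M\bigl(F(f_s(z),u),F(f_s(z),t)\bigr)\le\int_u^t c.$$
This is (EF), and the theorem is proved. ∎

## 4. Remarks

**Joint continuity is now a consequence.** In Step 4, the map $(y,t)\mapsto f_t^{-1}(y)$ on $V\times I$ is $C$-Lipschitz in $y$ by (1) and continuous in $t$ by (4). It is therefore jointly continuous. By part 1, every $L^d$-evolution family has the form $f_t^{-1}\circ f_s$. Hence $(z,s,t)\mapsto\varphi_{s,t}(z)$ is continuous on any complex manifold. This recovers the lemma that [ABHK] imports from [BCD].

**A weaker hypothesis suffices.** Steps 1–3 use (EF) only through (3) and the continuity of the individual curves $t\mapsto\varphi_{s,t}(z)$. By Step 4, these two conditions already imply (EF) for any family of holomorphic self-maps satisfying the evolution identities.

**The kernel convergence theorem fails in this generality.** For complete hyperbolic $M$, [ABHK, Theorem 3.5] says in particular that if univalent maps $f_k$ converge locally uniformly to a univalent map $f$, then $f(M)$ is a component of the kernel of the sets $f_k(M)$. This is false for $M=\mathbb C^2$. The classical Fatou–Bieberbach construction (see [RR]) gives automorphisms $f_k$ converging to a univalent map that is not onto, whereas the kernel is all of $\mathbb C^2$. The correspondence between evolution families and Loewner chains still holds on $\mathbb C^2$, because it depends only on the local statement in Lemma 1.

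## References

[ABHK] L. Arosio, F. Bracci, H. Hamada, G. Kohr, *An abstract approach to Loewner chains*, J. Anal. Math. **119** (2013), 89–114; arXiv:1002.4262.

[ABW] L. Arosio, F. Bracci, E. F. Wold, *Solving the Loewner PDE in complete hyperbolic starlike domains of $\mathbb C^N$*, Adv. Math. **242** (2013), 209–216; arXiv:1207.2721.

[B] F. Bracci, *Holomorphic evolution: metamorphosis of the Loewner equation*, arXiv:1112.2937.

[BCD] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, *Evolution families and the Loewner equation II: complex hyperbolic manifolds*, Math. Ann. **344** (2009), 947–962.

[BCDV] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, A. Vasil'ev, *Classical and stochastic Löwner–Kufarev equations*, arXiv:1309.6423.

[CDG] M. D. Contreras, S. Díaz-Madrigal, P. Gumenyuk, *Loewner chains in the unit disk*, Rev. Mat. Iberoam. **26** (2010), 975–1012; arXiv:0902.3116.

[FS] J. E. Fornæss, B. Stensønes, *Stable manifolds of holomorphic hyperbolic maps*, Internat. J. Math. **15** (2004), 749–758.

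[GP] S. Gorai, G. Paul, *Runge embeddings, approximation of biholomorphisms on Stein manifolds, and the Loewner PDE*, arXiv:2608.22502 (2026).

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[RR] J.-P. Rosay, W. Rudin, *Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$*, Trans. Amer. Math. Soc. **310** (1988), 47–86.
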